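# Optimal deviation bounds for distribution-free linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider linear regression with completely arbitrary covariates in $\mathbb R^d$ and a response satisfying $\mathbb E(Y^2\mid X)\le m^2$. Mourtada, Vaškevičius and Zhivotovskiy constructed an exponential-time estimator whose excess risk is of order $m^2(d\log(n/d)+\log(1/\delta))/n$ with probability $1-\delta$. Their work left open whether the logarithm is needed and whether such a bound can be reached efficiently. We show that the minimax rate is $m^2(d+\log(1/\delta))/n$, and that it can be attained in time polynomial in $n$, $d$ and $1/\delta$. Under a lattice-based hardness assumption, it cannot be attained in time polynomial in $n$, $d$ and $\log(1/\delta)$. The estimator is built on winsorization, tolerates contamination, and adapts to $m$ at an additive cost of $m^2\log\log(n)/n$.

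## 1 Introduction

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. in $\mathbb R^d\times\mathbb R$. The risk of a predictor $g:\mathbb R^d\to\mathbb R$ is $R(g)=\mathbb E(Y-g(X))^2$, and its excess risk is
$$\mathcal E(g)=R(g)-\inf_{w\in\mathbb R^d}R(\langle w,\cdot\rangle).$$
In the *distribution-free* problem, the law of $X$ is arbitrary and the regression function need not be linear. The only assumption is
$$\mathbb E(Y^2\mid X)\le m^2\quad\text{almost surely}.\tag{1}$$

The problem goes back to Györfi et al. (2002) and Forster and Warmuth (2002), and was studied systematically by Mourtada, Vaškevičius and Zhivotovskiy (2021). The latter show that no estimator returning a linear function has a non-trivial guarantee. They also show that truncated least squares and the Forster–Warmuth estimator have *expected* excess risk of order $m^2d/n$. However, the excess risk of a non-linear predictor can be negative, so Markov's inequality does not apply. In fact, both estimators can have excess risk of order $m^2$ with constant probability.

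Mourtada et al. (2021) therefore constructed another estimator, which satisfies
$$\mathcal E(\hat g)\le Cm^2\,\frac{d\log(n/d)+\log(1/\delta)}{n}\tag{2}$$
with probability at least $1-\delta$. To our knowledge, this is still the best deviation bound under (1). It leaves two questions open.

- i) Is the factor $\log(n/d)$ necessary? It comes from the covering numbers of truncated linear functions and is absent from the bounds in expectation.
- ii) Can such a bound be reached efficiently? The estimator searches a net of size exponential in $d$, even when $\delta$ is a constant.

Efficient procedures with exponential tails are available under restrictions on the covariates. Cherapanamjeri et al. (2020), Depersin (2020) and Pensia et al. (2025) impose moment conditions on $X$; see Tajdini et al. (2026) for a recent account of heavy-tailed regression. Van der Hoeven et al. (2023) assume that the covariates, the response and the competing coefficient vector are bounded.

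The present paper answers both questions. We remove the logarithm from (2), which determines the minimax rate, and we do so in time $\mathrm{poly}(n,d,1/\delta)$. We then show, conditionally on the hardness of continuous learning with errors, that time $\mathrm{poly}(n,d,\log(1/\delta))$ does not suffice, even for bounded $Y$.

Our aggregation step uses the treatment of winsorized means in Kock and Preinerstorfer (2025), which builds on Lugosi and Mendelson (2021). They control exponentially many heavy-tailed means at once by winsorizing a logarithmic number of observations in each. Their proof passes to non-random winsorization points and splits the error into a contamination term, a bounded fluctuation and a bias.

A similar split applies to the martingale that governs the risk of a sequential least squares fit. The obstacle is that its increments involve the unknown best linear predictor, so we cannot see which of them are extreme. But only $O(\log(1/\delta))$ of them are, and a random half of the sample avoids all of these with probability $\delta^{O(1)}$. We therefore fit many random halves and combine the fits through quantile-based winsorized means.

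Section 2 contains the estimator and its deviation bound. Section 3 treats unknown $m$, and Section 4 gives the lower bound on the running time. The proofs are in the appendices.

## 2 Deviation bounds for winsorized least squares

Write $\mu(x)=\mathbb E(Y\mid X=x)$ and $\|g\|^2=\mathbb Eg(X)^2$. Throughout, $n\ge3$, and $C$ denotes an absolute constant whose value may change between occurrences.

**Assumption 2.1.** The pairs $(X_i,Y_i)$ are i.i.d. and satisfy (1) with $m>0$. The observed pairs $(\tilde X_i,\tilde Y_i)$ differ from them for at most $\eta n$ indices, where $\eta\in[0,1)$ is known. The $i$th observed pair depends only on the first $i$ uncontaminated pairs and on randomness independent of the sample.

The problem in the introduction is the case $\eta=0$. For $\eta>0$, the last condition makes our adversary weaker than that of Kock and Preinerstorfer (2025), who inspects the whole sample.

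### 2.1 The estimator

For $c\in[0,\infty]$, let $\phi_c(z)=\max(-c,\min(z,c))$. Given $z_1,\dots,z_s$ and an integer $1\le k\le s/5$, let $\hat\tau_k$ be the $5k$th largest of $|z_1|,\dots,|z_s|$. The winsorized mean is
$$W_k(z_1,\dots,z_s)=\frac1s\sum_{i=1}^s\phi_{\hat\tau_k}(z_i).$$
For a positive semi-definite matrix $S$, the leverage of $x$ is
$$h(x;S)=x'(S+xx')^+x=\sup_{w\in\mathbb R^d}\frac{\langle w,x\rangle^2}{w'Sw+\langle w,x\rangle^2}\in[0,1],\tag{3}$$
where $0/0=0$. It is non-increasing in $S$, and $h(x;S/2)\le2h(x;S)$.

**A single run.** Let $T=2^{L+1}-1$. Define weights $\lambda_t=2^{l-L}$ for $2^l\le t<2^{l+1}$ and $l=0,\dots,L$, and put $\Lambda=\sum_{t=1}^T\lambda_t\ge T/2$.

A run takes observations $(x_t,y_t)_{t\le T}$, a level $b>0$ and a selection $v\in\{0,1\}^T$. It starts from $w_0=0$ and $S_0=0$, and in round $t$ computes
$$u_t=\langle w_{t-1},x_t\rangle,\qquad p_t=\phi_{2b}(u_t),\qquad h_t=h(x_t;S_{t-1}/\lambda_t).$$
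The response is winsorized at $c_t=b/\sqrt{h_t}$ if $|u_t|\le2b$, and at $c_t=b$ otherwise. Set
$$r_t=\phi_{c_t}(y_t)-p_t,\qquad S_t=S_{t-1}+v_t\lambda_tx_tx_t',$$
and let $w_t$ be the minimum-norm minimizer of
$$\mathcal L_t(w)=\sum_{s\le t}v_s\lambda_s\big(\langle w,x_s\rangle-p_s-40r_s\big)^2.$$
The run returns
$$g^{v,b}=\frac1\Lambda\sum_{t=1}^T\lambda_t\,\phi_b(\langle w_{t-1},\cdot\rangle).$$
This function is bounded by $b$ and does not depend on the observations with $v_t=0$.

**The candidates.** Put $n_1=\lfloor n/2\rfloor$ and
$$k=\lceil\eta n+\log(7/\delta)\rceil.$$
Choose an integer $1\le G\le k$ and a finite set $\mathcal B$ of levels, and let
$$q=\lceil2k/G\rceil,\qquad M=k2^{11q+26},\qquad J=1+|\mathcal B|GM,\qquad\bar k=k+\lceil3\log J\rceil.$$
If $5\bar k>n_1$, return $\hat g=0$. Otherwise, form $G$ disjoint groups of size $T$ from the first $n_1$ observations, where $T$ is the largest number of the form $2^{L+1}-1$ not exceeding $n_1/G$.

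Draw $M$ independent uniform selections, independently of the data. Perform a run for every group, level and selection. Together with the zero function, which is assigned level zero, this gives candidates $g_1,\dots,g_J$ with levels $b_1,\dots,b_J$.

**Aggregation.** For a pair $\pi=(i,i')\in\{1,\dots,J\}^2$, let $g_\pi=(g_i+g_{i'})/2$ and $b_\pi^2=(b_i^2+b_{i'}^2)/2$. Define
$$V_{\pi,j}(x,y)=(y-g_\pi(x))^2-(y-g_j(x))^2+\tfrac1{28}(g_\pi(x)-g_j(x))^2.$$
Let $\hat V_{\pi,j}$ be the winsorized mean $W_{\bar k}$ of $V_{\pi,j}$ over the next $n_1$ observations. With $\gamma=8400\bar k/n_1$, the estimator is $\hat g=g_{\hat\pi}$, where $\hat\pi$ minimizes
$$U(\pi)=\max_{j\le J}\big[\hat V_{\pi,j}+\gamma(b_\pi^2-3b_j^2)\big].$$

### 2.2 Deviation bound

Probabilities below refer to both the data and the random selections.

**Theorem 2.1.** *Let Assumption 2.1 hold, let $\delta\in(0,1)$ and $1\le G\le k$, and take $\mathcal B=\{m\}$. With probability at least $1-\delta$,*
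$$\mathcal E(\hat g)\le Cm^2\Big(\frac{Gd+\log(1/\delta)}{n}+\eta\Big).\tag{4}$$
*Computing $\hat g$ takes $\mathrm{poly}(n,d)\,e^{46k/G}$ operations on real numbers, and evaluating it at a point takes $O(nd)$.*

*In particular, for $\eta=0$ and $G=1$, the rate $m^2(d+\log(1/\delta))/n$ is attained in time $\mathrm{poly}(n,d,1/\delta)$.*

Suppose that $\eta=0$. A larger constant $G$ makes the exponent of $1/\delta$ in the running time arbitrarily small. When $\delta$ is at least a fixed negative power of $n$, the running time is polynomial in the size of the data. For smaller $\delta$, the choice $G=\lceil k/\log n\rceil$ keeps the time polynomial but adds a term of order $m^2d\log(1/\delta)/(n\log n)$. We have not optimized the constants, and they are too large for practical use.

**Remark 2.1.** For $G=1$, standard examples show that (4) is optimal whenever $\delta$ is below an absolute constant and the bracket is at most one. The term $d/n$ follows from Assouad's lemma, with $X$ uniform on the coordinate vectors and $Y\in\{-m,m\}$.

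For the other terms, let $X=e_1$ with probability $p\le1/2$ and $X=0$ otherwise, and consider the two models $Y=\pm m\langle e_1,X\rangle$. Every predictor has excess risk at least $pm^2$ in one of them. The sample consists of zeros with probability at least $e^{-2pn}$, which gives the term $\log(1/\delta)/n$. If $p=\eta/4$, the adversary can erase all non-zero observations with probability at least $3/4$, which gives the term $\eta$.

To prove Theorem 2.1, we first relate the risk of a run to a sum of heavy-tailed terms $\zeta_t$. We then study an infeasible *guided* run, which follows fair coins but also skips every extreme round. Its winsorization points grow with the accumulated variance, so that the number of extreme rounds does not depend on $d$ or $n$. A change of measure transfers the result to ordinary runs, at the cost of a factor two per extreme round.

Several ingredients have precedents:

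- The sequential least squares calculation is of the kind in Vovk (2001) and Azoury and Warmuth (2001). Shifting the loss to gain a negative quadratic term is taken from van der Hoeven et al. (2023).
- Increasing weights remove a logarithm in stochastic gradient descent (Lacoste-Julien et al., 2012).
- The pairing of a forward and a backward martingale in Lemma B.1 follows Aden-Ali et al. (2023).
- Subsampling in the hope of missing all outliers is the idea of RANSAC (Fischler and Bolles, 1981).
- The aggregation step is a variant of the procedures of Audibert (2007), Dai et al. (2012), Mendelson (2019) and Mourtada et al. (2021).

## 3 Unknown moment bound

The estimator behind (2) uses $m$. In ours, $m$ enters only through $\mathcal B$, because the winsorization points in the aggregation step are order statistics. The set $\mathcal B$ can be chosen from an order statistic as well.

Let $\hat\tau$ be the $5k$th largest of $|\tilde Y_1|,\dots,|\tilde Y_{n_1}|$. Put $j_0=\lceil\log_2\hat\tau\rceil$, with $j_0=0$ if $\hat\tau=0$ or $5k>n_1$, and let
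$$\mathcal B=\big\{2^j:j\in\mathbb Z,\ |j-j_0|\le\lceil\log_2n\rceil\big\}.\tag{5}$$

**Theorem 3.1.** *Let Assumption 2.1 hold, let $\delta\in(0,1)$ and $1\le G\le k$, and take $\mathcal B$ as in (5). With probability at least $1-\delta$,*
$$\mathcal E(\hat g)\le Cm^2\Big(\frac{Gd+\log(1/\delta)+\log\log n}{n}+\eta\Big).$$
*The bounds on the running time in Theorem 2.1 continue to hold.*

Thus, adaptation costs only a constant factor if $d\ge\log\log n$ or $\delta\le1/\log n$. We do not know whether the extra term is necessary otherwise.

## 4 A lower bound on the running time

Call an estimator *strongly efficient* if it can be computed, and evaluated at a point, in time polynomial in $n$, $d$ and $\log(1/\delta)$. It may be randomized and non-linear. Our lower bound for such estimators is conditional on the following assumption, understood in the same model of computation as the estimator.

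**Assumption 4.1.** Consider i.i.d. pairs $(\Xi,Z)$ with $\Xi\sim\mathsf N_r(0,I)$. Under the null hypothesis, $Z$ is uniform on $[0,2\pi)$ and independent of $\Xi$. Under the alternative,
$$Z=6\sqrt r\,\langle\theta,\Xi\rangle+\xi/10\pmod{2\pi},$$
where $\xi$ is an independent standard normal variable and $\theta$ is a uniform unit vector shared by all pairs. For every $a<1$, no test running in time $\exp(r^a)$ is correct with probability at least $2/3$ under both hypotheses for all large $r$.

This is the continuous learning with errors problem of Bruna et al. (2021), who give a quantum reduction to it from worst-case lattice problems.

**Theorem 4.1.** *Let Assumption 4.1 hold and fix $c\in(0,1)$ and $K>0$. No strongly efficient estimator satisfies*
$$\mathbb P\Big(\mathcal E(\hat g)\le Ke^{(\log d)^c}\,\frac{d+\log(1/\delta)}{n}\Big)\ge1-\delta$$
*for all $n$, $d$, $\delta$ and all uncontaminated distributions with $|Y|\le1$.*

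The proof takes $n$ polynomial in $d$, so it also rules out (2). We do not claim that the trade-off in $G$ in Theorem 2.1 is optimal.

The proof turns high confidence into robustness, a connection also studied by Hopkins et al. (2020). The use of a cosine response follows Song et al. (2021), and the use of polynomial features follows Tiegel (2023).

## Appendix A: Two inequalities for a run

The linear functions in $L_2$ form a finite-dimensional space, so there is a linear $f$ of minimal risk. Then $\mathcal E(g)=\|g-\mu\|^2-\|f-\mu\|^2$.

In this appendix and in Lemmas B.2 and B.3, runs use uncontaminated observations and a level $b\ge m$. By rescaling $Y$, we may take $b=1$. Then $\mathbb E(Y^2\mid X)\le1$ and $|\mu|\le1$. Write $a_t=f(X_t)-p_t$. We shall repeatedly use
$$|z-\phi_c(z)|\le z^2/(4c).\tag{A.1}$$

**Lemma A.1.** *For every selection $v$,*
$$\sum_t2v_t\lambda_ta_tr_t\le\frac1{40}\sum_tv_t\lambda_ta_t^2+40\sum_tv_t\lambda_th_tr_t^2.$$

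*Proof.* Suppose that $v_t=1$, and put $\Delta=u_t-p_t-40r_t$. For $w\in\mathbb R^d$, let $Q=w'S_tw$. By (3), $\lambda_t\langle w,X_t\rangle^2\le h_tQ$. Since $w_{t-1}$ minimizes $\mathcal L_{t-1}$,
$$\mathcal L_t(w_{t-1}+w)-\min\mathcal L_{t-1}=Q+2\lambda_t\langle w,X_t\rangle\Delta+\lambda_t\Delta^2\ge\lambda_t(1-h_t)\Delta^2.$$
If $u_t>2$, then $p_t=2$ and $c_t=1$, so $r_t<0$. The case $u_t<-2$ is symmetric, and otherwise $u_t=p_t$. Hence $(u_t-p_t)r_t\le0$, and so $\Delta^2\ge1600r_t^2$. Summing over the selected rounds gives
$$\sum_tv_t\lambda_t(a_t-40r_t)^2\ge\min\mathcal L_T\ge1600\sum_tv_t\lambda_t(1-h_t)r_t^2.$$
Expand the square and divide by $40$. ∎

**Lemma A.2.** *Let $\mathbb E_{t-1}$ denote conditional expectation given a $\sigma$-field that determines $(w_{t-1},S_{t-1})$ and is independent of $(X_t,Y_t)$. Then $\mathbb E_{t-1}(r_t^2\mid X_t)\le9$, $h_tr_t^2\le9$, and*
$$\mathcal E\big(\phi_1(\langle w_{t-1},\cdot\rangle)\big)\le\mathbb E_{t-1}\Big(2a_tr_t-\frac34a_t^2+\frac14h_t\Big).$$

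*Proof.* The first two claims follow from $|r_t|\le\min(|Y_t|,h_t^{-1/2})+2$.

Let $\mu_t=\mu(X_t)$ and $\chi_t=\mathbf 1\{|u_t|>2\}$. As $|\mu_t|\le1$, we have $(\phi_1(u_t)-\mu_t)^2\le(p_t-\mu_t)^2-\chi_t$. The excess risk is therefore at most
$$\mathbb E_{t-1}\big(2a_t(\mu_t-p_t)-a_t^2-\chi_t\big).$$
By (A.1), $\mu_t-p_t$ differs from $\mathbb E_{t-1}(r_t\mid X_t)$ by at most $1/(4c_t)$. The claim follows from
$$\frac{|a_t|}{2c_t}\le\frac{a_t^2}4+\frac1{4c_t^2}\le\frac{a_t^2+h_t+\chi_t}4.\qquad∎$$

## Appendix B: Lemmas on runs and aggregation

Let $\ell(S)=\mathbb Eh(X;S)$. The first lemma shows that the expected leverage of a new point remains small after arbitrary deletions.

**Lemma B.1.** *Let $\omega_1,\dots,\omega_s$ be independent fair $\{0,1\}$-valued coins, independent of the $X_i$, and let $q,u>0$. With probability at least $1-2e^{-u}$, every set $D$ with $|D|\le q$ satisfies*
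$$\ell\Big(\sum_{i\le s,\ i\notin D}\omega_iX_iX_i'\Big)\le\frac{32(d+q+u)}s.$$

*Proof.* Let $\Sigma_i=\sum_{j\le i}X_jX_j'$ and $H_i=h(X_i;\Sigma_{i-1})=X_i'\Sigma_i^+X_i$. Condition on the unordered multiset $\{X_1,\dots,X_i\}$ and on $X_{i+1},\dots,X_s$. By exchangeability, $H_i$ has conditional mean $\operatorname{rank}(\Sigma_i)/i\le d/i$.

Lemma E.1(a), applied with $i$ decreasing, gives $\sum_{s/2<i\le s}H_i\le2d+u$. Lemma E.1(b), applied with $i$ increasing, gives
$$\frac s2\,\ell(\Sigma_s)\le\sum_{s/2<i\le s}\ell(\Sigma_{i-1})\le2\sum_{s/2<i\le s}H_i+2u.$$
Thus $s\ell(\Sigma_s)\le8(d+u)$ with probability at least $1-2e^{-u}$.

Let $\omega_i^*$ be further independent fair coins, and apply this bound to the i.i.d. vectors $\omega_i\omega_i^*X_i$. Their expected leverage function is $\ell/4$, so
$$\mathbb P\Big(s\,\ell\Big(\sum_i\omega_i\omega_i^*X_iX_i'\Big)>32(d+q+u)\Big)\le2e^{-q-u}.$$
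Suppose that some $D$ violates the inequality in the lemma. With conditional probability at least $2^{-q}$, the coins $\omega_i^*$ vanish on $D$. In that case the event in the last display occurs, by monotonicity of $\ell$. A violation therefore has probability at most $2^q\cdot2e^{-q-u}\le2e^{-u}$. ∎

We now define the guided run. Fix $\kappa\ge1$. For any run, put
$$\alpha_t=\lambda_t\|f-\phi_2(\langle w_{t-1},\cdot\rangle)\|^2,\qquad A_t=\kappa+\sum_{s\le t}\alpha_s,\qquad\tau_t=11(A_t/\kappa)^{2/3},\qquad\zeta_t=2\lambda_ta_tr_t.$$
Let $F=(f-\phi_2(f))^2$ and $\bar F=\mathbb EF(X)$. Call round $t$ *extreme* if
$$|\zeta_t|>\tau_t\qquad\text{or}\qquad\lambda_tF(X_t)>\Lambda\bar F/\kappa.$$
Whether this holds is determined by the first $t$ observations and $v_1,\dots,v_{t-1}$. Let $N(v)$ be the number of extreme rounds.

Given independent fair coins $\omega_t$, define the guided selection recursively by $\tilde\omega_t=0$ if round $t$ is extreme, and $\tilde\omega_t=\omega_t$ otherwise.

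**Lemma B.2.** *With probability at least $1-10e^{-\kappa}$,*
$$N(\tilde\omega)\le5\kappa\qquad\text{and}\qquad\mathcal E(g^{\tilde\omega,b})\le Cb^2(d+\kappa)/T.\tag{B.1}$$

*Proof.* Use the filtration generated by $(X_s,Y_s,\omega_s)_{s\le t}$. The sequences $\alpha_t$, $A_t$ and $\tau_t$ are predictable, and $\alpha_t=\lambda_t\mathbb E_{t-1}a_t^2$. Lemma A.2 and $\lambda_t\le1$ give $\mathbb E_{t-1}\zeta_t^2\le36\alpha_t$. Write $A=A_T$ and $H=\sum_t\lambda_t\mathbb E_{t-1}h_t$.

*Step 1: the number of extreme rounds.* By Markov's inequality, the conditional probabilities of being extreme sum to at most
$$\frac{36}{121}\sum_t\alpha_t\Big(\frac\kappa{A_t}\Big)^{4/3}+\kappa\le\frac{36}{121}\int_\kappa^\infty\Big(\frac\kappa x\Big)^{4/3}dx+\kappa\le2\kappa.$$
By Lemma E.1(a), $N(\tilde\omega)\le5\kappa$ outside an event of probability $e^{-\kappa}$.

*Step 2: the winsorized sum.* Put $\bar\zeta_t=\phi_{\tau_t}(\zeta_t)$. Since $\tilde\omega_t\zeta_t=\tilde\omega_t\bar\zeta_t$,
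$$\frac12\sum_t\mathbb E_{t-1}\zeta_t-\sum_t\tilde\omega_t\zeta_t=\underbrace{\sum_t(\omega_t-\tilde\omega_t)\bar\zeta_t}_{I_1}+\underbrace{\sum_t\Big(\frac12\mathbb E_{t-1}\bar\zeta_t-\omega_t\bar\zeta_t\Big)}_{I_2}+\underbrace{\frac12\sum_t\mathbb E_{t-1}(\zeta_t-\bar\zeta_t)}_{I_3}.$$
These are the counterparts of the contamination, fluctuation and bias terms of Kock and Preinerstorfer (2025). On the event of Step 1, $I_1\le5\kappa\tau_T=55\kappa^{1/3}A^{2/3}$. By (A.1),
$$I_3\le\sum_t\alpha_t(\kappa/A_t)^{2/3}\le3\kappa^{2/3}A^{1/3}.$$

For $I_2$, fix an integer $j\ge1$ and retain only the summands with $A_t\le8^j\kappa$. These are martingale differences bounded by $22\cdot4^j$, and their conditional variances sum to at most $18\cdot8^j\kappa$. By Lemma E.1(c), their sum is at most $23j4^j\kappa$ outside an event of probability $e^{-j\kappa}$. These probabilities add up to at most $2e^{-\kappa}$.

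Take the smallest $j\ge1$ with $A\le8^j\kappa$, and use $j4^j\le C8^{5j/6}$ and $A\ge\kappa$. This gives
$$\sum_t\mathbb E_{t-1}\zeta_t\le2\sum_t\tilde\omega_t\zeta_t+C\kappa^{1/6}A^{5/6}.\tag{B.2}$$

*Step 3: the quadratic term.* Because $|p_t|\le2$,
$$F(X_t)\le a_t^2\le2F(X_t)+2\min(a_t^2,16).$$
In particular, $\Lambda\bar F\le A$. The variables $\tilde\omega_t\lambda_tF(X_t)$ are bounded by $\Lambda\bar F/\kappa$. Two applications of Lemma E.1(a) show that, outside an event of probability $2e^{-\kappa}$,
$$\sum_t\tilde\omega_t\lambda_tF(X_t)\le3\Lambda\bar F,\qquad\sum_t\lambda_t\min(a_t^2,16)\le2A+16\kappa.$$
Hence
$$\sum_t\tilde\omega_t\lambda_ta_t^2\le10A+32\kappa.\tag{B.3}$$

*Step 4: the leverages.* By Lemmas A.2 and E.1(a), outside an event of probability $e^{-\kappa}$,
$$\sum_t\lambda_th_tr_t^2\le18H+9\kappa.\tag{B.4}$$
For $l\ge1$ and $2^l\le t<2^{l+1}$, we have
$$S_{t-1}/\lambda_t\succeq\frac12\sum_{2^{l-1}\le i<2^l}\tilde\omega_iX_iX_i'.$$
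Apply Lemma B.1 to this range of indices, with $q=5\kappa$ and $u=\kappa+L-l$. The exceptional probabilities sum over $l$ to at most $4e^{-\kappa}$. On the event of Step 1, the extreme rounds form an admissible set $D$, so
$$H\le1+128\sum_{l=1}^L2^{l-L}(d+6\kappa+L-l)\le C(d+\kappa).\tag{B.5}$$

*Step 5: conclusion.* The exceptional events have total probability at most $10e^{-\kappa}$. By convexity of the risk and Lemma A.2,
$$\Lambda\,\mathcal E(g^{\tilde\omega,1})\le\sum_t\mathbb E_{t-1}\zeta_t-\frac34(A-\kappa)+\frac H4.$$
Lemma A.1, (B.3) and (B.4) give $2\sum_t\tilde\omega_t\zeta_t\le A/2+C(H+\kappa)$. Together with (B.2) and (B.5), this yields
$$\Lambda\,\mathcal E(g^{\tilde\omega,1})\le-\frac A4+C\kappa^{1/6}A^{5/6}+C(d+\kappa).$$
By Young's inequality, the right-hand side is at most $C(d+\kappa)$. Finally, $\Lambda\ge T/2$. ∎

The next lemma removes the guidance.

**Lemma B.3.** *Let $q\ge1$ be an integer. With probability at least $1-e^{-q}/4$, a sample of size $T$ has the following property. For every $D$ with $|D|\le q$, a fraction at least $2^{-11q-26}$ of all selections $v$ vanish on $D$ and satisfy $\mathcal E(g^{v,b})\le Cb^2(d+q)/T$.*

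*Proof.* Take $\kappa=2q+5$, and let $\mathbb P_\omega$ denote probability given the sample. By Lemma B.2 and Markov's inequality, (B.1) fails with $\mathbb P_\omega$-probability at most $2^{-q-1}$, except on a set of samples of probability at most $2^{q+1}\cdot10e^{-\kappa}\le e^{-q}/4$.

Fix a sample outside this set, and fix $D$. Let $\mathcal V$ be the set of selections that vanish on $D$ and satisfy both inequalities in (B.1). The coins vanish on $D$ with probability at least $2^{-q}$, and then so does $\tilde\omega$. Thus $\mathbb P_\omega(\tilde\omega\in\mathcal V)\ge2^{-q-1}$.

The event $\{\tilde\omega=v\}$ prescribes the coin in every round that is not extreme for $v$. Hence $\mathbb P_\omega(\tilde\omega=v)\le2^{N(v)-T}\le2^{5\kappa-T}$ for $v\in\mathcal V$. It follows that $|\mathcal V|2^{-T}\ge2^{-q-1-5\kappa}=2^{-11q-26}$. ∎

**Lemma B.4.** *Suppose that $5\bar k\le n_1$. With probability at least $1-3e^{-k}$,*
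$$R(\hat g)\le R(g_j)+2\gamma m^2+4\gamma b_j^2\qquad\text{for all }j\le J.$$

*Proof.* Condition on the candidates and their levels. By Assumption 2.1, they are independent of the uncontaminated pairs with indices above $n_1$. We have
$$V_{\pi,j}=(g_\pi-g_j)\big(\tfrac{29}{28}g_\pi+\tfrac{27}{28}g_j-2y\big)$$
and $|g_\pi|\le b_\pi$. So (1) gives $(\mathbb EV_{\pi,j}^2)^{1/2}\le2\|g_\pi-g_j\|(m+b_\pi+b_j)$.

Apply Lemma E.2(a) and a union bound over the $J^3$ choices of $(\pi,j)$, and use $xy\le x^2/28+7y^2$. With probability at least $1-3e^{-k}$,
$$|\hat V_{\pi,j}-\mathbb EV_{\pi,j}|\le\tfrac1{28}\|g_\pi-g_j\|^2+\gamma(m^2+b_\pi^2+b_j^2)\qquad\text{for all }\pi,j.$$
Write $\rho_j=R(g_j)+2\gamma b_j^2$, and define $\rho_\pi$ in the same way. On this event,
$$\max_j\big[R(g_\pi)-R(g_j)-4\gamma b_j^2\big]-\gamma m^2\le U(\pi)\le\max_j\big[\rho_\pi-\rho_j+\tfrac1{14}\|g_\pi-g_j\|^2\big]+\gamma m^2.$$
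It suffices to find a pair for which the maximum on the right is non-positive.

Let $i$ minimize $\rho_j$, and let $i'$ maximize $\Gamma_j=\rho_i-\rho_j+\frac17\|g_i-g_j\|^2$. Put $\pi=(i,i')$ and $\Delta=\|g_i-g_{i'}\|^2$. Then $0\le\Gamma_{i'}\le\Delta/7$, and in particular $\rho_{i'}\le\rho_i+\Delta/7$. Consequently,
$$\rho_\pi=\frac{\rho_i+\rho_{i'}}2-\frac\Delta4\le\rho_i+\frac\Delta{14}-\frac\Delta4.$$
Since $\|g_\pi-g_j\|^2\le2\|g_i-g_j\|^2+\Delta/2$, for every $j$ we get
$$\rho_\pi-\rho_j+\tfrac1{14}\|g_\pi-g_j\|^2\le\Gamma_j-\Delta/7\le0.\qquad∎$$

## Appendix C: Proofs of Theorems 2.1 and 3.1

*Proof of Theorem 2.1.* Since $G\le k$, we have $Gq\le3k$ and $\bar k\le C(k+\log|\mathcal B|)$. If $5\bar k>n_1$, the bound follows from $\mathcal E(0)\le\|\mu\|^2\le m^2$. So assume that $5\bar k\le n_1$, and note that $T\ge n_1/(4G)$.

Call a group *resilient* if its uncontaminated observations have the property in Lemma B.3 for $b=m$. The groups are independent. Hence the probability that at least $G/2$ of them are not resilient is at most $2^G(e^{-q}/4)^{G/2}\le e^{-k}$.

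At most $k$ observations are contaminated, so fewer than $G/2$ groups contain more than $q$ of them. Outside the event above, some resilient group therefore has a contaminated set $D$ with $|D|\le q$.

The selections are independent of the data. The conditional probability that none of them is among those provided by Lemma B.3 for this $D$ is at most $\exp(-M2^{-11q-26})=e^{-k}$. A selection vanishing on $D$ gives the same output on the observed and the uncontaminated data. Thus, with probability at least $1-2e^{-k}$, some candidate of level $b$ satisfies
$$\mathcal E(g_j)\le Cb^2\frac{d+q}T\le Cb^2\frac{Gd+k}n.\tag{C.1}$$
Lemma B.4 now gives (4) with probability at least $1-5e^{-k}\ge1-\delta$.

Each run solves $T$ least squares problems, and the aggregation computes $J^3$ winsorized means. Since $J\le\mathrm{poly}(n)2^{22k/G}$ and $66\log2<46$, the bound on the running time follows. The output is a weighted average of at most $2T$ truncated linear functions, which gives the cost of evaluation. ∎

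*Proof of Theorem 3.1.* Now $\bar k\le C(k+\log\log n)$, and we may again assume that $5\bar k\le n_1$. By Lemma E.2(b), with probability at least $1-2e^{-k}$,
$$\hat\tau\le mn\qquad\text{and}\qquad\mathbb P(|Y|>\hat\tau\mid\hat\tau)\le14k/n_1,$$
where $(X,Y)$ is independent of the data.

Let $b=2^{\lceil\log_2m\rceil}\in[m,2m]$. This level is non-random, so (C.1) holds for one of the runs at level $b$ with probability at least $1-2e^{-k}$. If $\hat\tau\ge m/n$, then $b\in\mathcal B$, and that run is a candidate.

If $\hat\tau<m/n$, the Cauchy–Schwarz inequality gives
$$|\mu(X)|\le\hat\tau+m\,\mathbb P(|Y|>\hat\tau\mid X,\hat\tau)^{1/2}.$$
The zero candidate then satisfies $\mathcal E(0)\le\|\mu\|^2\le2m^2/n^2+28m^2k/n_1$.

In both cases, Lemma B.4 completes the proof. The total failure probability is at most $7e^{-k}\le\delta$. ∎

## Appendix D: Proof of Theorem 4.1

Suppose that such an estimator exists. Fix $\beta\in(c,1)$, let $r$ be large, and set
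$$\nu=6\sqrt r,\qquad t_0=r^{\beta/2},\qquad D=\lceil e^2\nu t_0\rceil,\qquad\varepsilon=2\nu e^{-t_0^2/2}.$$
Let $X$ consist of all monomials in $\Xi$ of degree at most $D$, and let $Y=\cos Z$. Then $d=\binom{r+D}D$ and $\log d=O(r^{(1+\beta)/2}\log r)$. Because $c<\beta$,
$$\varepsilon\,e^{(\log d)^c}\to0.\tag{D.1}$$
Take $n=\lceil d/\varepsilon\rceil$ and $\delta=e^{-20n\varepsilon}$. For large $r$, we have $D\le r$ and $1/\varepsilon\le2^D\le d$, so $n\le d^2$.

The test runs the estimator on $n$ pairs and computes the empirical risk of $\phi_1(\hat g)$ on $r$ further pairs. It rejects the null hypothesis if this is below $1/4$. Its running time is at most $\exp(r^a)$ for any $a\in((1+\beta)/2,1)$.

Under the null hypothesis, $Y$ is independent of $X$, with mean zero and variance $1/2$. Every predictor has risk at least $1/2$. By Hoeffding's inequality, the probability of rejection tends to zero.

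For the alternative, fix $\theta$, let $Q$ be the law of one pair, and put $\Theta=\langle\theta,\Xi\rangle$ and $p=Q(|\Theta|>t_0)$. Note that $p\to0$. Define $P$ by $dP/dQ=\psi/\mathbb E_Q\psi$, where
$$\psi=\mathbf 1\{|\Theta|\le t_0\}+e^{-2\nu|\Theta|}\mathbf 1\{|\Theta|>t_0\}.$$
As $1-p\le\mathbb E_Q\psi\le1$,
$$\mathrm{KL}(Q\,\|\,P)\le2\nu\,\mathbb E_Q|\Theta|\mathbf 1\{|\Theta|>t_0\}\le\varepsilon.$$

Let $f_0$ be the degree-$D$ Taylor polynomial of the cosine, evaluated at $\nu\Theta$. It is linear in $X$. It satisfies $|f_0|\le e^{\nu|\Theta|}$ everywhere and $|f_0-\cos(\nu\Theta)|\le e^{-D}$ on $\{|\Theta|\le t_0\}$. Also, $|Y-\cos(\nu\Theta)|\le|\xi|/10$. Therefore,
$$R_P(f_0)\le\frac{(1/10+e^{-D})^2+4p}{1-p}\le0.02.$$

Let $E$ be the event that $R_P(\hat g)>0.03$. Since $(d+\log(1/\delta))/n\le21\varepsilon$, the assumed guarantee and (D.1) give $P^n(E)\le\delta$. By the data processing inequality,
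$$Q^n(E)\le\frac{n\,\mathrm{KL}(Q\,\|\,P)+\log2}{\log(1/\delta)}\le\frac1{10}.$$

Truncation at one does not increase the loss and makes it at most $4$. Moreover, $dP/dQ\ge1$ on $\{|\Theta|\le t_0\}$. Outside $E$, it follows that $R_Q(\phi_1(\hat g))\le0.03+4p$. The test therefore rejects with probability at least $9/10-o(1)$, uniformly in $\theta$. This contradicts Assumption 4.1. ∎

## Appendix E: Auxiliary lemmas

The first lemma collects standard martingale inequalities.

**Lemma E.1.** *Let $(\xi_t)$ be a finite adapted sequence and let $c,u>0$. Each of the following bounds holds with probability at least $1-e^{-u}$.*

- (a) If $0\le\xi_t\le c$, then $\sum\xi_t\le2\sum\mathbb E_{t-1}\xi_t+cu$.
- (b) If $0\le\xi_t\le c$, then $\sum\mathbb E_{t-1}\xi_t\le2\sum\xi_t+2cu$.
- (c) If $|\xi_t|\le c$ and $\mathbb E_{t-1}\xi_t=0$, then $\sum\xi_t\le c^{-1}\sum\mathbb E_{t-1}\xi_t^2+cu$.

*Proof.* By scaling, take $c=1$. We have $e^x\le1+2x$ and $e^{-x}\le1-x/2$ on $[0,1]$, and $e^x\le1+x+x^2$ on $[-1,1]$. In the three cases, respectively, the exponentials of
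$$\sum(\xi_t-2\mathbb E_{t-1}\xi_t),\qquad\sum(\tfrac12\mathbb E_{t-1}\xi_t-\xi_t),\qquad\sum(\xi_t-\mathbb E_{t-1}\xi_t^2)$$
therefore have mean at most one. Apply Markov's inequality. ∎

The second lemma is a symmetric version of the bounds on winsorized means in Lugosi and Mendelson (2021) and Kock and Preinerstorfer (2025).

**Lemma E.2.** *Let $V,V_1,\dots,V_s$ be i.i.d. with $\mathbb EV^2=\sigma^2<\infty$, and let $1\le k\le s/5$ be an integer. Compute $\hat\tau_k$ and $W_k$ after altering at most $k$ of the $V_i$. The following statements hold simultaneously for all such alterations.*

- (a) With probability at least $1-3e^{-k}$, $|W_k-\mathbb EV|\le10\sigma\sqrt{k/s}$.
- (b) With probability at least $1-2e^{-k}$, $\hat\tau_k\le\sigma\sqrt{s/k}$ and $\mathbb P(|V|>\hat\tau_k\mid\hat\tau_k)\le14k/s$.

*Proof.* The case $\sigma=0$ is immediate. Otherwise, put $\tau=\sigma\sqrt{s/k}$. By Markov's inequality and Lemma E.1(a), at most $3k$ of the $|V_i|$ exceed $\tau$, outside an event of probability $e^{-k}$. After the alteration at most $4k$ do, so $\hat\tau_k\le\tau$.

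Replacing $\hat\tau_k$ by $\tau$ changes $sW_k$ by at most $5k\tau$. Restoring the altered values changes the result by at most $2k\tau$. By Lemma E.1(c), $\sum_i\phi_\tau(V_i)$ is within $5k\tau/2$ of its mean, outside an event of probability $2e^{-k}$. By (A.1), that mean is within $k\tau/4$ of $s\mathbb EV$. Adding these four bounds proves (a).

For (b), we may assume that $14k<s$. Let $z=\inf\{x\ge0:\mathbb P(|V|>x)\le14k/s\}$, so that $\mathbb P(|V|>z)\le14k/s\le\mathbb P(|V|\ge z)$. By Lemma E.1(b), at least $6k$ of the $|V_i|$ are at least $z$, outside an event of probability $e^{-k}$. At least $5k$ of these are unaltered, so $\hat\tau_k\ge z$. ∎
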